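\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}
\title{The mixing time of random mutation for surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that random flips on the triangulations of a surface, taken up to homeomorphism, mix in time polynomial in the number $N$ of arcs, with an exponent that depends only on the number of boundary components and punctures and not on the genus. For one boundary component or one puncture the bound is $O(N^5\log N)$. The same holds for random mutation of the corresponding quivers. We also lower the known bound for type $D_n$ from $n^{13}$ to $n^{7/2}$, up to logarithmic factors.
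\end{abstract}

\maketitle

\section*{Introduction}
The most direct way to sample from a finite mutation class is to mutate repeatedly at random vertices. Apart from eleven exceptions, the finite mutation classes of connected quivers with at least three vertices come from triangulated surfaces \cite{fest}, and mutation is then the flip of an arc \cite{fst}. Consider a surface whose triangulations have $N$ arcs, and let $k$ be its total number of boundary components and punctures. We prove that both random flips and random mutation satisfy
\[
\tmix\le\begin{cases} CN^5\log N & \text{if } k=1,\\ (CN)^{7k}\log N & \text{for every } k,\end{cases}
\]
where $C$ is an absolute constant. The genus and the number of marked points on the boundary are arbitrary.

The approach has points in common with the work of Buan and Torkildsen on type $D_n$ \cite{bt}. They replace quivers by triangulations up to symmetry, and compare neighbouring ranks by removing or adding a triangle at the border. They also cut the surface open, so that a triangulation becomes a collection of binary trees on which mutation can be read off. They use these operations to count, and we use similar ones to compare random walks.

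There are two steps. In the first, the surface has one boundary component, and we cut it down to a polygon one handle at a time, using a bijection of Chapuy \cite{c}. The main observation is that regluing a handle preserves the uniform measure and also commutes with flips. Each handle therefore adds a polynomial term to the log-Sobolev constant, rather than multiplying it by a polynomial factor. The induction is an instance of the martingale method of Lu and Yau \cite{ly}. In the second step we reduce a general surface to this case by cutting along $k-1$ arcs.

We also treat type $D_n$ directly, using the trees of \cite{bt}. We obtain mixing time $n^{7/2}(\log n)^{O(1)}$ on the exchange graph. The previous bound, due to Chang, Defant and Frishberg \cite{cdf}, was $O(n^{13}\log^2n)$.

For the polygon, polynomial mixing was proved in \cite{mrs} and improved in \cite{mct,ef,afst}. The result of Alev, Frishberg, Sarantis and Tetali \cite{afst} is the base of our induction. Caraceni and Stauffer \cite{cs} proved polynomial mixing for flips on quadrangulations of the sphere, also by growing maps and moving leaves of trees. In positive genus, Disarlo and Parlier \cite{dp} estimated the diameter of the graphs studied here. The closest mixing result that we know is that of Gross and \v{S}arkovi\'c \cite{gs}. It concerns a different chain, on the side matchings of a polygon, and its exponent grows linearly with the genus. To our knowledge it was open whether flips mix in polynomial time when the genus is unbounded, even for triangulations with one vertex.

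Our bound is not polynomial when $k$ is unbounded, and we do not settle that case. Nor do we claim that the exponent $5$ is optimal. Proposition \ref{lower} shows that it cannot be replaced by a number less than $2$.

\section{Triangulations and flips}
Let $S$ be a compact connected oriented surface of genus $g$ with $b$ boundary components. Mark $m$ points on the boundary, at least one on each component, and $p$ points in the interior, called punctures. Put $k=b+p$ and assume $k\ge1$. By a triangulation we mean an ideal triangulation as in \cite{fst}, so loops and self-folded triangles are allowed. Every triangulation has
\[N=6g+3k+m-6\]
arcs. In the main statements we assume $N\ge4$.

Let $\T(S)$ be the finite set of triangulations up to orientation preserving homeomorphisms that fix each marked point. We write $T^a$ for the flip of $T$ at the arc $a$. If $a$ is the inner arc of a self-folded triangle, we put $T^a=T$.

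The \emph{flip walk} stays at $T$ with probability $1/2$, and otherwise moves to $T^a$ for a uniformly chosen arc $a$. It is reversible with respect to the probability measure $\pi$ proportional to $1/|\Aut T|$. If $b\ge1$ there are no nontrivial automorphisms, and $\pi$ is uniform. We denote by $\trel$ the inverse of the spectral gap, and by $\tmix$ the time needed to come within total variation distance $1/4$ of $\pi$ from every starting point.

\section{Entropy and mixing times}
Throughout, $C$ denotes an absolute constant which may change from line to line. For a function $f$ and a probability measure $\nu$ on $\T(S)$, put
\[
\Sigma(f)=\sum_T\sum_a\bigl(f(T)-f(T^a)\bigr)^2,\qquad
\E_\nu(f)=\tfrac12\,\Ex_\nu\sum_a\bigl(f(T)-f(T^a)\bigr)^2 .
\]
We write $\E=\E_\pi$. If $b\ge1$, then $\Sigma(f)=2|\T(S)|\,\E(f)$. Let $\Ent(f^2)=\Ex f^2\log (f^2/\Ex f^2)$, and let $L(S)$ be the least constant such that
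\[\Ent_\pi(f^2)\le L(S)\,\E(f)\quad\text{for all } f.\]
The flip walk has Dirichlet form $\E/2N$, and $\min\pi\ge(CN)^{-CN}$. The standard consequences of a log-Sobolev inequality \cite{ds,mt} therefore give
\begin{equation}\label{mix}
2\Var f\le L(S)\E(f),\qquad \trel\le NL(S),\qquad \tmix\le CNL(S)\log N .
\end{equation}

We need three further facts, see \cite[Chapter 5]{bgl}.
\begin{enumerate}
\item[(E1)] On a product space, $\Ent(F^2)=\Ent_x(u^2)+\Ex_x\Ent_y(F^2)$, where $u(x)^2=\Ex_yF(x,y)^2$. Also, the entropy on a product is at most the sum of the expected entropies in the separate coordinates.
\item[(E2)] If $\mu\le\kappa\nu$, then $\Ent_\mu(f^2)\le\kappa\Ent_\nu(f^2)$. This is the lemma of Holley and Stroock.
\item[(E3)] We have $\Ent(f^2)\le3(\osc f)^2$, where $\osc f=\max f-\min f$.
\end{enumerate}
For (E3), let $h=f-\Ex f$. Combine Rothaus' inequality $\Ent(f^2)\le\Ent(h^2)+2\Ex h^2$ with $\Ent(h^2)\le\Ex h^2\log(\max h^2/\Ex h^2)\le\max h^2$.

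When $b=1$ and $p=0$ we write $L(g,m)$ for $L(S)$. In our normalization, the main theorem of \cite{afst} says that
\begin{equation}\label{polygon}
L(0,m)\le m(\log m)^{O(1)}.
\end{equation}

\section{Diagrams and their leaves}
We work with the ribbon graph dual to a triangulation, and call it a \emph{diagram}. It has a trivalent \emph{node} for each triangle, a \emph{leaf} for each boundary segment, and an \emph{inner edge} for each arc. Its faces correspond to the boundary components and the punctures. To flip an inner edge which is not a loop, contract it and expand the resulting vertex in the other way. This preserves the cyclic order of the leaves in each face.

Let $\D(g,m)$ be the set of diagrams of genus $g$ with one face and $m\ge1$ leaves, one of which is chosen as the \emph{root}. This is $\T(S)$ for $b=1$ and $p=0$. We let $\D(0,2)$ consist of a single edge. A diagram in $\D(g,m)$ has no loops, and it has $4g+m-2$ nodes and
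\[e=6g+2m-3\]
edges, counting those that end in leaves.

Every edge has two \emph{sides}. The \emph{tour} walks around the face, starting at the root. It lists the $2e$ sides in a linear order and meets the leaves in an order $\ell_0,\ell_1,\dots,\ell_{m-1}$, where $\ell_0$ is the root. The sides between $\ell_i$ and the next leaf form the $i$-th \emph{gap}.

If $x$ is a side of a diagram $K$, let $K+x$ be obtained by subdividing the edge and attaching a new leaf on the side $x$. As in R\'emy's construction of binary trees \cite{r}, this gives a bijection
\begin{equation}\label{remy}
\{(K,x): K\in\D(g,m-1)\}\longrightarrow\{(G,\ell): G\in\D(g,m),\ \ell\ne\ell_0\}.
\end{equation}
The inverse deletes $\ell$ and smooths the vertex of valency two that remains.

Let $x$ and $x'$ be consecutive sides in the tour of $K$. If they meet at a node, then $K+x'$ is the flip of $K+x$ at the edge joining that node to the new one. We call this flip a \emph{slide}. If they meet at a leaf, then $K+x=K+x'$, since in both cases the leaf has been replaced by a \emph{cherry}, that is, by a node carrying two leaves. This is the extension at a border edge used in \cite{bt}.

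\begin{lem}\label{slide}
Let $g\ge1$ and $m\ge2$, and let $f$ be a function on $\D(g,m)$. For $K\in\D(g,m-1)$ put $\omega(K)=\max_{x,y}|f(K+x)-f(K+y)|$. Then
\[\sum_K\omega(K)^2\le8e\,\Sigma(f).\]
\end{lem}
\begin{proof}
The diagram $K$ has fewer than $2e$ sides. By the Cauchy--Schwarz inequality,
\[\omega(K)^2\le2e\sum_x\bigl(f(K+x)-f(K+x')\bigr)^2,\]
where $x'$ is the side following $x$. Under \eqref{remy}, a nonzero term is attached to a pair $(G,\ell)$, and it comes from flipping an inner edge of $G$ at the node carrying $\ell$. The two ends of an inner edge carry at most four leaves, so each term of $\Sigma(f)$ is used at most four times.
\end{proof}

\section{Gluing three leaves}
Let $g\ge1$, and let $\mathcal P$ be the set of subsets of $\{1,\dots,m+2\}$ with three elements. Take $H\in\D(g-1,m+3)$ and $\tau\in\mathcal P$. Let $e_1,e_2,e_3$ be the edges ending in the leaves $\ell_i$ with $i\in\tau$, in the order of the tour. Identify these three leaves to one node, with the cyclic order in which a walk around a face that arrives along $e_j$ leaves along $e_{j+1}$, indices taken modulo $3$. Call the result $\Phi(H,\tau)$.

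The next lemma is due to Chapuy \cite{c}. We include its short proof.

\begin{lem}\label{chapuy}
The map $\Phi$ takes $\D(g-1,m+3)\times\mathcal P$ to $\D(g,m)$, and every diagram in $\D(g,m)$ has exactly $2g$ preimages.
\end{lem}
\begin{proof}
Let $G\in\D(g,m)$. At a node, number the edges $e_1,e_2,e_3$ cyclically so that the tour first arrives along $e_1$. Let $c_j$ be the corner where it passes from $e_j$ to $e_{j+1}$. Call the node \emph{reversed} if the corners are met in the order $c_1,c_3,c_2$.

Orient each edge in the direction in which it is first traversed. Then $e_1$ points towards the node and $e_2$ points away from it, while $e_3$ points towards it exactly when the node is reversed. One edge points to each leaf other than the root. Hence the number of reversed nodes is
\[e-(4g+m-2)-(m-1)=2g.\]

At a reversed node the tour has the form $W_0c_1W_1c_3W_2c_2W_3$. Split the node into three leaves. The resulting ribbon graph has the single face $W_0W_2W_1W_3$, which meets the new leaves in the order $e_1,e_2,e_3$. So it is connected, and it has genus $g-1$ by Euler's formula. Read backwards, the same computation shows that $\Phi(H,\tau)$ has one face and that its new node is reversed. Thus the preimages of $G$ correspond to its reversed nodes.
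\end{proof}

Flips preserve the order of the leaves. Therefore
\begin{equation}\label{commute}
\Phi(H^a,\tau)=\Phi(H,\tau)^a
\end{equation}
for every inner edge $a$ of $H$. Given a function $f$ on $\D(g,m)$, put $F_\tau(H)=f(\Phi(H,\tau))$. Lemma \ref{chapuy} and \eqref{commute} give
\begin{equation}\label{energy}
\sum_\tau\Sigma(F_\tau)\le2g\,\Sigma(f).
\end{equation}

We next study how $F_\tau$ depends on $\tau$. A \emph{step} is a pair $(\tau,i)$ with $i\in\tau$, $i+1\notin\tau$ and $i\le m+1$. We write $\tau^i$ for the triple obtained by replacing $i$ with $i+1$. Steps exist only if $m\ge2$.

\begin{lem}\label{triples}
Let $m\ge2$, and let $\lambda_1,\dots,\lambda_{m+1}$ be positive numbers with sum at most $\Lambda$. For the uniform measure on $\mathcal P$ and every function $\phi$,
\[
\Ent(\phi^2)\le\frac{Cm\Lambda}{|\mathcal P|}\sum_{(\tau,i)}\frac{(\phi(\tau)-\phi(\tau^i))^2}{\lambda_i}.
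\]
\end{lem}
\begin{proof}
Map the cube $\{1,\dots,m\}^3$ to $\mathcal P$ by sorting the coordinates as $x_1\le x_2\le x_3$ and taking $\{x_1,x_2+1,x_3+2\}$. Each fibre has between $1$ and $6$ elements. Let $\psi$ be the pullback of $\phi$. By (E2), (E1) and (E3),
\[\Ent(\phi^2)\le6\Ent(\psi^2)\le18m^{-2}\sum_{\text{lines}}(\osc\psi|_{\text{line}})^2,\]
where the sum is over the lines of the cube parallel to an axis.

Raising a coordinate from $j$ to $j+1$ induces a step $(\tau,i)$ with $i\in\{j,j+1,j+2\}$. So each $i$ occurs at most three times on a line. By Cauchy--Schwarz, the squared oscillation on a line is at most $3\Lambda\sum(\phi(\tau)-\phi(\tau^i))^2/\lambda_i$, summed over the steps on that line. Each step is induced by at most $18$ edges of the cube, and $|\mathcal P|\le m^3$. The claim follows.
\end{proof}

For $H\in\D(g-1,m+3)$ and $1\le i\le m+1$, let $\lambda_i(H)$ be the number of sides in the $i$-th gap of the diagram obtained by deleting $\ell_{i+1}$. This is at most the number of sides in gaps $i$ and $i+1$ of $H$ together. Since $H$ also has $e=6g+2m-3$ edges, we get
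\begin{equation}\label{gaps}
\sum_i\lambda_i(H)\le4e.
\end{equation}

\begin{lem}\label{steps}
If $m\ge2$, then
\[
\sum_{(\tau,i)}\sum_H\frac{(F_\tau(H)-F_{\tau^i}(H))^2}{\lambda_i(H)}\le120\,g\,e\,\Sigma(f).
\]
\end{lem}
\begin{proof}
Fix a step $(\tau,i)$. By deleting $\ell_{i+1}$ we write each $H$ uniquely as $H_0+x$, where $H_0\in\D(g-1,m+2)$ and $x$ lies in the $i$-th gap of $H_0$. For given $H_0$ there are $\lambda_i(H)$ choices of $x$.

The three leaves indexed by $\tau$ survive in $H_0$, where they have a triple of indices $\tau_0$. Put $K=\Phi(H_0,\tau_0)\in\D(g,m-1)$. The sides of $H_0$ are also the sides of $K$, and
\[\Phi(H,\tau)=K+x.\]

Let $x_-$ and $x_+$ be the sides of $H_0$ just before and just after $\ell_i$. In the diagram $H^*=H_0+x_+=H_0+x_-$, the leaves with indices $i$ and $i+1$ form a cherry. In the description $H^*=H_0+x_-$, the new leaf has index $i$ and the old one has index $i+1$. Hence
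\[\Phi(H^*,\tau^i)=K+x_-.\]

Moreover, $H$ is joined to $H^*$ by slides inside the $i$-th gap of $H_0$. Let $\delta(H_0)$ be the sum of the absolute changes of $F_{\tau^i}$ over all slides in this gap. Then
\[|F_\tau(H)-F_{\tau^i}(H)|\le\omega(K)+\delta(H_0),\]
and the right hand side does not depend on $x$. A gap has at most $2e$ sides, and different pairs $(H_0,x)$ give different diagrams $H$. So Cauchy--Schwarz gives $\sum_{H_0}\delta(H_0)^2\le2e\,\Sigma(F_{\tau^i})$. Therefore
\[
\sum_H\frac{(F_\tau(H)-F_{\tau^i}(H))^2}{\lambda_i(H)}\le2\sum_{H_0}\omega(\Phi(H_0,\tau_0))^2+4e\,\Sigma(F_{\tau^i}).
\]

Now sum over the steps. A given triple occurs as $\tau_0$ for at most three steps, and as $\tau^i$ for at most three steps. By Lemma \ref{chapuy} for $\D(g,m-1)$, the total is at most
\[12g\sum_K\omega(K)^2+12e\sum_\tau\Sigma(F_\tau).\]
By Lemma \ref{slide} and \eqref{energy}, this is at most $(96+24)\,ge\,\Sigma(f)$.
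\end{proof}

\section{Surfaces with one boundary component}
We can now remove a handle at an additive cost.

\begin{prop}\label{recursion}
For $g\ge1$ and $m\ge1$ we have $L(g,m)\le L(g-1,m+3)+Cme^2$.
\end{prop}
\begin{proof}
Choose $H$ and $\tau$ uniformly and independently. Then $\Phi(H,\tau)$ is uniform by Lemma \ref{chapuy}. Put $u(H)=(\Ex_\tau F_\tau(H)^2)^{1/2}$. By (E1),
\[\Ent(f^2)=\Ent_H(u^2)+\Ex_H\Ent_\tau(F_\tau(H)^2).\]
The triangle inequality in $L^2(\mathcal P)$ gives
\[(u(H)-u(H^a))^2\le\Ex_\tau(F_\tau(H)-F_\tau(H^a))^2.\]
We have $|\D(g-1,m+3)|\,|\mathcal P|=2g|\D(g,m)|$, so \eqref{energy} implies $\E(u)\le\E(f)$. Hence the first term is at most $L(g-1,m+3)\,\E(f)$.

The second term vanishes if $m=1$. If $m\ge2$, apply Lemma \ref{triples} for each $H$, with the weights $\lambda_i(H)$ and $\Lambda=4e$, as allowed by \eqref{gaps}. By Lemma \ref{steps} the second term is at most
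\[
\frac{4Cme}{2g|\D(g,m)|}\cdot120\,ge\,\Sigma(f)=480\,Cme^2\,\E(f).\qedhere
\]
\end{proof}

\begin{thm}\label{one}
We have $L(g,m)\le Ce^4$, where $e=6g+2m-3$.
\end{thm}
\begin{proof}
Apply Proposition \ref{recursion} $g$ times. The number $e$ stays the same, and the number of leaves is always at most $e$. Thus $L(g,m)\le L(0,m+3g)+Cge^3$, and we finish with \eqref{polygon}.
\end{proof}

In the other direction we have the following.

\begin{prop}\label{lower}
For $g\ge1$, the flip walk on $\D(g,2)$ has $\trel\ge(4N^2-1)/12$.
\end{prop}
\begin{proof}
Write $G=K+x$ with $K\in\D(g,1)$, and let $f(G)$ be the position of $x$ in the tour of $K$. By \eqref{remy}, $f$ is uniform on $\{1,\dots,2N\}$, so $\Var f=(4N^2-1)/12$. A flip of $G$ is either a slide or a flip of $K$ at an edge not carrying $x$. In the second case only the two sides of the flipped edge move in the tour. So $f$ changes by at most $2$, and $\E(f)\le2N$. Finally, $\trel\ge2N\Var f/\E(f)$.
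\end{proof}

\section{Surfaces with several boundary components and punctures}
Suppose first that $b\ge1$ and $k\ge2$. Give the $m$ boundary segments distinct \emph{labels}, and choose one of them as the root. Number the faces $1,\dots,k$ so that face $1$ contains the root. Put $M=m+2(k-1)$.

Consider words of length $M$ that begin with the root label and contain each label and each of the symbols $a_2,\bar a_2,\dots,a_k,\bar a_k$ once. Call such a word \emph{admissible} if the following hold.
\begin{itemize}
\item The pairs $a_j,\bar a_j$ are nested like opening and closing brackets.
\item The labels for which $a_j,\bar a_j$ is the innermost enclosing pair are those of face $j$, in their cyclic order.
\item The labels enclosed by no pair are those of face $1$, in their cyclic order.
\end{itemize}
Let $\mathcal W$ be the set of admissible words. A word is determined by the positions of the brackets and the first label of each face, so $|\mathcal W|\le M^{3(k-1)}$.

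For $H\in\D(g,M)$ and $P\in\mathcal W$, write $P$ along the leaves of $H$. For each $j$, join the leaves $a_j$ and $\bar a_j$ so that their edges become one edge. Each of these operations splits a face and preserves the genus. We give the number $j$ to the face that runs along the side following $a_j$. The result is an element $\Psi(H,P)$ of $\T(S)$, and $\Psi(H^a,P)=\Psi(H,P)^a$ for every inner edge $a$ of $H$.

\begin{lem}\label{fibres}
Every element of $\T(S)$ has between $1$ and $N^{k-1}$ preimages under $\Psi$.
\end{lem}
\begin{proof}
A preimage is determined by the set of the $k-1$ joined edges, which gives the upper bound. For the lower bound, form the graph whose vertices are the faces, with one edge for each inner edge of the diagram, joining the faces on its two sides. This graph is connected. Cut the inner edges belonging to a spanning tree. Each cut merges two faces, so we obtain a diagram in $\D(g,M)$. When the pairs of new leaves are joined again, each join must split a face, so no two pairs cross. Name each pair after the face immediately inside it. This gives an admissible word.
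\end{proof}

Call two admissible words \emph{adjacent} if they differ by one of the moves
\[
a_jW\bar a_j\,y\ \longleftrightarrow\ y\,a_jW\bar a_j,\qquad\qquad
a_j\,y\,W\bar a_j\ \longleftrightarrow\ a_jW\,y\,\bar a_j .
\]
In the first move $y$ is any letter other than the root, and in the second it is a label. These are the usual cut and paste moves for a polygon with identified sides, and they preserve admissibility.

Any two admissible words are connected by such moves. Indeed, the first move lets a block $a_jW\bar a_j$ travel past any letter, including a bracket. Starting with innermost blocks, we can therefore separate all blocks and put them at the end of the word in increasing order. The second move then rotates the labels inside each block.

\begin{lem}\label{overlap}
Let $P$ and $P'$ be adjacent, and put $e=6g+2M-3$. There are subsets $A,A'\subseteq\D(g,M)$, each containing at least a fraction $1/e$ of the diagrams, and a bijection $H\mapsto H'$ from $A$ to $A'$ with $\Psi(H,P)=\Psi(H',P')$.
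\end{lem}
\begin{proof}
After interchanging $P$ and $P'$ if necessary, $y$ directly follows a bracket $z$ in $P$ and directly precedes its partner $\bar z$ in $P'$. Deleting $y$ from either word gives the same word. Write this word along the leaves of a diagram $H_0\in\D(g,M-1)$. Let $H$ be obtained by attaching the leaf $y$ on the side just after $z$. Let $H'$ be obtained by attaching it on the side just before $\bar z$.

When $z$ and $\bar z$ are joined, these two sides become the same side of one edge. So $\Psi(H,P)=\Psi(H',P')$, with the same labels and face numbers. The maps $H_0\mapsto H$ and $H_0\mapsto H'$ replace a specified leaf by a cherry, and so they are injective. Let $A$ and $A'$ be their images. By \eqref{remy},
\[|\D(g,M-1)|/|\D(g,M)|=(M-1)/(2e-4)\ge1/e.\qedhere\]
\end{proof}

\begin{prop}\label{many}
If $b\ge1$ and $k\ge2$, then $L(S)\le(CN)^{7k-2}$.
\end{prop}
\begin{proof}
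Let $\nu$ be the image under $\Psi$ of the uniform measure. By Lemma \ref{fibres}, we have $\pi\le\kappa_1\nu$ and $\nu\le\kappa_2\pi$ with $\kappa_1\kappa_2\le N^{k-1}$. Given $f$, put $F_P(H)=f(\Psi(H,P))$. Let $u(P)$ be the $L^2$ norm of $F_P$ and $\sigma_P$ its standard deviation. As $\Psi$ commutes with flips,
\[\Ex_P\,\E(F_P)\le\E_\nu(f).\]

Let $P,P',A,A'$ be as in Lemma \ref{overlap}. The number $u(P)$ differs from $|\Ex F_P|$ by at most $\sigma_P$. The $L^2$ norm of $F_P$ for the uniform probability measure on $A$ differs from $|\Ex F_P|$ by at most $\sqrt e\,\sigma_P$. The latter norm equals that of $F_{P'}$ on $A'$. Hence
\[|u(P)-u(P')|\le2\sqrt e\,(\sigma_P+\sigma_{P'}).\]
Join any two words by a path that repeats no word. This gives $\osc u\le4\sqrt e\sum_P\sigma_P$. By (E3), Cauchy--Schwarz and \eqref{mix},
\[\Ent_P(u^2)\le48e|\mathcal W|^2\,\Ex_P\sigma_P^2\le24e|\mathcal W|^2L(g,M)\,\E_\nu(f).\]
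We also have $\Ex_P\Ent_H(F_P^2)\le L(g,M)\,\E_\nu(f)$. Now (E1) and (E2) yield
\[L(S)\le25\,e\,N^{k-1}M^{6(k-1)}L(g,M).\]
Since $M\le N+2$ and $e\le2N+1$, the result follows from Theorem \ref{one}.
\end{proof}

It remains to consider closed surfaces.

\begin{lem}\label{closed}
Let $b=0$, and let $S'$ be obtained by replacing one puncture with a boundary component having one marked point. Then $L(S)\le2NL(S')$. If $k=1$, then $L(S)\le L(S')$.
\end{lem}
\begin{proof}
A diagram for $S'$ is a diagram for $S$ with a leaf attached on a side of the chosen face. Let $q:\T(S')\to\T(S)$ delete the leaf. The image $\nu$ of the uniform measure is proportional to $d(T)\pi(T)$, where $d(T)$ is the number of sides in the chosen face. We have $1\le d(T)\le2N$, and $d(T)=2N$ if $k=1$.

A flip at either half of the subdivided edge is a slide, and does not change the image under $q$. Flips at the other edges commute with $q$. Hence $\E(f\circ q)\le\E_\nu(f)$, and $\Ent_\nu(f^2)\le L(S')\E_\nu(f)$. Both claims follow from (E2).
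\end{proof}

Theorem \ref{one}, Proposition \ref{many} and Lemma \ref{closed}, together with \eqref{mix}, give the main result.

\begin{thm}\label{main}
Let $S$ be a marked surface of any genus with $N\ge4$ arcs, and with $k$ boundary components and punctures in total. The flip walk on $\T(S)$ satisfies
\[\trel\le(CN)^{7k},\qquad\tmix\le(CN)^{7k}\log N.\]
If $k=1$, then $\trel\le CN^5$ and $\tmix\le CN^5\log N$.
\end{thm}

\section{Random mutation of quivers}
Let $Q_T$ be the quiver of a triangulation $T$, as defined in \cite[Section 4]{fst}. Its vertices are the arcs of $T$. We use two of its properties. If $a$ is not the inner arc of a self-folded triangle, then $Q_{T^a}$ is the mutation of $Q_T$ at $a$. Also, interchanging the inner arc of a self-folded triangle with its enclosing loop is an automorphism of $Q_T$.

The \emph{mutation walk} runs on the isomorphism classes of quivers mutation equivalent to $Q_T$. It stays put with probability $1/2$, and otherwise mutates at a uniformly chosen vertex.

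\begin{cor}
The bounds of Theorem \ref{main} hold for the mutation walk.
\end{cor}
\begin{proof}
Modify the flip walk so that choosing the inner arc of a self-folded triangle flips its enclosing loop. By the two properties above, $T\mapsto Q_T$ takes the modified walk to the mutation walk. Passing to such an image increases neither $\trel$ nor $\tmix$.

Let $j(T)\le p$ be the number of self-folded triangles. Flipping an enclosing loop lowers $j$ by one and now has twice the usual probability. The reverse flips raise $j$ by one, and all other flips preserve $j$. So the modified walk is reversible for the measure $\pi'$ proportional to $2^{-j}\pi$, and its Dirichlet form is at least $\E_{\pi'}/2N$. By (E2), the constant $L(S)$ is replaced by at most $2^pL(S)$. The factor $2^p\le2^k$ is absorbed in the constant $C$.
\end{proof}

\section{Binary trees and the $D_n$ case}
Let $\T$ be the set of triangulations of a once-punctured $n$-gon, with $n\ge4$. We call an arc ending at the puncture a \emph{radius}. Following \cite{bt}, we view a triangulation with $s$ radii as a cyclic sequence of $s$ binary trees, whose leaves are the border edges. If $s\ge2$, flipping the radius between two consecutive trees $t$ and $t'$ replaces them by the tree $(t,t')$ with these two branches.

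Let $\mathcal A_v$ be the set of triangulations whose only radius ends at the border vertex $v$, and put $\mathcal A=\bigcup_v\mathcal A_v$. The flip graph on $\mathcal A_v$ is that of an $(n+1)$-gon. It has $\Cat(n-1)$ vertices, where $\Cat(j)$ is the $j$-th Catalan number.

\begin{lem}\label{necklace}
Let $f$ be a function on $\T$, and let $c$ be its mean on $\mathcal A$. Then
\[\sum_{X\in\T}(f(X)-c)^2\le n^{3/2}(\log n)^{O(1)}\,\Sigma(f).\]
\end{lem}
\begin{proof}
Let $X$ have $s$ radii, and choose one of them, $r$. Flip the radius following $r$, and repeat until only $r$ is left. After $s-1$ flips we reach some $Y(X,r)\in\mathcal A$. Each flip merges the first two trees after $r$, and it is undone by splitting the first tree. So $X$ is determined by $r$, $s$ and any one triangulation on this path.

Give the pair $(X,r)$ the weight $1/s$. Then each $Y\in\mathcal A$ receives total weight at most $1+1/2+\dots+1/n$. Each term of $\Sigma(f)$ is used by at most $n$ paths, since the flipped radius determines $r$. By Cauchy--Schwarz along the paths,
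\begin{equation}\label{toA}
\sum_X(f(X)-c)^2\le2n\,\Sigma(f)+2(1+\log n)\sum_{Y\in\mathcal A}(f(Y)-c)^2.
\end{equation}

For $Y\in\mathcal A_v$, let $c_Y=c_v$ be the mean of $f$ on $\mathcal A_v$. By \eqref{polygon} and \eqref{mix}, there is a number $\beta$ with $1\le\beta\le n(\log n)^{O(1)}$ such that
\begin{equation}\label{inA}
\sum_{Y\in\mathcal A}(f(Y)-c_Y)^2\le\beta\,\Sigma(f).
\end{equation}

Suppose that $Y\in\mathcal A_v$ has the tree $(t,t')$, where $t$ has $d$ leaves. Flip the enclosing loop, and then flip the radius at $v$. We obtain $Y'\in\mathcal A_{v+d}$, with the tree $(t',t)$. The map $Y\mapsto Y'$ is an involution, and $Y$ and $Y'$ have a common neighbour, reached from each by flipping its loop. Thus $\sum_Y(f(Y)-f(Y'))^2\le4\Sigma(f)$. Together with \eqref{inA}, this gives
\[\sum_Y(c_Y-c_{Y'})^2\le(6\beta+12)\,\Sigma(f).\]
For $1\le d\le n-1$, the number of $Y\in\mathcal A_v$ with $Y'\in\mathcal A_{v+d}$ is
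\[\Cat(d-1)\Cat(n-d-1)\ge\Cat(n-1)/(Cn^{3/2}),\]
by Stirling's formula. Since $\sum_{v,w}(c_v-c_w)^2=2n\sum_v(c_v-c)^2$, we get
\[\sum_{Y\in\mathcal A}(c_Y-c)^2\le C\sqrt n\,\beta\,\Sigma(f).\]
Adding \eqref{inA} bounds $\sum_{Y\in\mathcal A}(f(Y)-c)^2$, and the lemma follows from \eqref{toA}.
\end{proof}

\begin{thm}
The lazy simple random walk on the exchange graph of type $D_n$ satisfies
\[\trel\le n^{5/2}(\log n)^{O(1)},\qquad\tmix\le n^{7/2}(\log n)^{O(1)}.\]
The same bounds hold for the mutation walk of type $D_n$.
\end{thm}
\begin{proof}
The exchange graph is the $n$-regular flip graph of tagged triangulations of the punctured $n$-gon \cite{fst}. It is the union of two copies of the flip graph on $\T$, one with plain and one with notched radii, identified along $\mathcal A$. Apply Lemma \ref{necklace} to the restrictions of a function $f$ to the two copies. The constant $c$ is the same for both. Adding the two inequalities gives $\Var f\le n^{3/2}(\log n)^{O(1)}\E(f)$ on the exchange graph, which is the bound on $\trel$.

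The graph has at most $2\cdot4^n$ vertices, so $\tmix\le Cn\,\trel$. The mutation walk is an image of this walk, and inherits both bounds.
\end{proof}

\end{document}
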